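\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\title[The factorization formula for higher spin Dirac operators]{A short proof of the factorization formula for higher spin Dirac operators on spaces of constant curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{higher spin Dirac operator, standard Laplacian, factorization formula, monogenic polynomials, space of constant curvature}
\subjclass[2010]{53C27, 58J50, 30G35}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]

\newcommand{\Spin}{\mathrm{Spin}}
\newcommand{\Scal}{\mathrm{Scal}}
\newcommand{\Sym}{\mathrm{Sym}}

\begin{document}

\begin{abstract}
In this note, we give a short proof of the factorization formula of Homma and Tomihisa, which relates the higher spin Dirac operator to the standard Laplacian on a spin manifold of constant curvature. After a rescaling, both operators commute with the divergence. The divergence lowers the spin, and on its kernel the last factor of the formula vanishes by the Lichnerowicz formula. The proof needs no other Weitzenb\"ock formula, no twistor operator and no adjoint.
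\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec:1}
The Dirac operator and the Rarita-Schwinger operator are the first two members of a series of conformally covariant operators $D_j$, acting on spinor fields with spin $j+1/2$. This series is studied in geometry, in Clifford analysis and in physics. For $j\ge 1$ the square of $D_j$ is not of Laplace type, and a factorization formula takes the place of the Lichnerowicz formula. On $\mathbb{R}^n$, Bure\v{s}, Sommen, Sou\v{c}ek and Van Lancker showed that $D_j$ divides $\Delta^{j+1}$ (\cite{BSSL1}, \cite{BSSL2}). In \cite{ES}, Eelbode and \v{S}m\'{\i}d extended this to arbitrary half-integral highest weights. In \cite{HS}, Homma and Semmelmann treated $j=1$ on Einstein manifolds. Then Homma and Tomihisa found an explicit formula for every $j$ on spaces of constant curvature \cite[Theorem 5]{HT}. Most of the work in their proof goes into the constants that link neighbouring spins. They obtain these by comparing the square of a twisted Dirac operator with two Weitzenb\"ock formulas among four generalized gradients. Those formulas come from the general theory of \cite{H1} and require conformal weights, relative dimensions and eigenvalues of higher Casimir elements; a second route indicated in \cite{HT} relies on \cite{H2}. For the standard sphere, the formula can also be read off from the spectrum of $D_j^2$, which Hong computed by the spectrum generating method in \cite{Hong}.

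In this note, we prove the formula of \cite{HT} in full from the Clifford relation and the Lichnerowicz formula. The idea is that the divergence $\delta$ is nilpotent and commutes with the Laplacian and with $(n+2j-2)D_j$. It therefore puts both operators in triangular form, and only the diagonal has to be known. The diagonal is their action on divergence-free fields, where $D_j$ is just the twisted Dirac operator. Thus the generalized gradients, their normalizing constants and their Weitzenb\"ock formulas drop out of the argument. In Section \ref{sec:2}, we fix the notation and derive two standard formulas. In Section \ref{sec:3}, we show the commutativity in Proposition \ref{prop:comm} and deduce the factorization formula in Theorem \ref{thm:fact}.

The ingredients have the following sources. The polynomial model, Lemma \ref{lem:Dj} and the idea of descending in spin by the divergence are taken from the flat theory in \cite{BSSL1} and \cite{BSSL2}. Commutation relations are extracted from the square of the twisted Dirac operator in \cite{ES} and \cite{HT}, and Proposition \ref{prop:comm} is, up to normalization, a part of \cite[Corollary 4]{HT}. Earlier, Hallowell and Waldron \cite{HW} described the algebra of operators on symmetric spinor-tensors in constant curvature, including a central operator of Dirac type. The reduction of $D_j^2$ to the Lichnerowicz formula on divergence-free fields is used in \cite{Hong} to find an initial eigenvalue. Our contribution is the short derivation of Proposition \ref{prop:comm} and of the theorem from it. None of the results just mentioned is assumed.

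\section{Spinor fields with spin $j+1/2$ as monogenic polynomials}\label{sec:2}

Let $(M,g)$ be a Riemannian spin manifold of dimension $n\ge 3$, not necessarily compact or complete. We take a local orthonormal frame $\{e_a\}_a$, write $\nabla_a=\nabla_{e_a}$, and let $e_a$ act on spinors with $e_ae_b+e_be_a=-2g(e_a,e_b)$.

We denote by $S_j$ the bundle associated to the representation of $\Spin(n)$ with highest weight $(j+1/2,1/2,\dots,1/2)$. For even $n$ we take the sum of the two representations with last entry $\pm 1/2$. Thus $S_0$ is the spinor bundle, and we put $S_{-1}=0$. The bundle $\Sym_0^j$ of trace-free symmetric $j$-tensors satisfies $S_0\otimes\Sym_0^j\cong S_j\oplus S_{j-1}$. Let $\Pi_j$ be the orthogonal projection onto the first summand, and let $D=\sum_a e_a\nabla_a$ be the twisted Dirac operator on spinor-valued tensors. {\it The higher spin Dirac operator} is
\[
D_j:=\Pi_j\circ D:\Gamma(S_j)\to\Gamma(S_j).
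\]
On any associated bundle, let $R$ be the curvature and $L_{ab}$ the action of the infinitesimal rotation $v\mapsto g(e_a,v)e_b-g(e_b,v)e_a$. {\it The standard Laplacian} is
\[
\Delta:=\nabla^{\ast}\nabla+\sum_{a<b}L_{ab}R(e_a,e_b),
\]
and on $S_j$ it is denoted by $\Delta_j$. These are the operators $D_j$ and $\Delta_j$ of \cite[Section 2]{HT}, with the same normalization. A bundle map induced by a $\Spin(n)$-equivariant linear map commutes with $\nabla$ and $L_{ab}$, hence with $\Delta$.

We regard a spinor-valued symmetric $j$-tensor at $x$ as a spinor-valued polynomial, homogeneous of degree $j$ in $u=\sum_a u_ae_a\in T_xM$. The trace-free tensors are the harmonic polynomials. The letter $u$ also stands for Clifford multiplication by $u$. With $\partial_a=\partial/\partial u_a$, we define {\it the Clifford contraction} and {\it the divergence} by
\[
\gamma:=\sum_a e_a\partial_a,\qquad \delta:=\sum_a\partial_a\nabla_a .
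\]
Both lower the degree by one and preserve harmonicity. The maps $u$ and $\gamma$ are equivariant. On each fiber we have $\gamma e_a+e_a\gamma=-2\partial_a$, $\partial_au-u\partial_a=e_a$ and $e_au+ue_a=-2u_a$. Therefore, in degree $j$,
\begin{equation}
\gamma D+D\gamma=-2\delta,\qquad \delta u-u\delta=D,\qquad \gamma u+u\gamma=-(n+2j). \label{eqn:rel}
\end{equation}

A polynomial annihilated by $\gamma$ is called {\it monogenic}. We use the classical model of $S_j$ (see \cite{DSS}, or Remark \ref{rem:model} below): $S_j$ is the bundle of monogenic polynomials of degree $j$, and its orthogonal complement in $S_0\otimes\Sym_0^j$ is $uS_{j-1}$.

\begin{lemma}\label{lem:Dj}
For $\phi$ in $\Gamma(S_j)$, the divergence $\delta\phi$ is in $\Gamma(S_{j-1})$, and
\[
D_j\phi=D\phi-\frac{2}{n+2j-2}\,u\,\delta\phi .
\]
\end{lemma}
\begin{proof}
Write $D\phi=D_j\phi+u\psi$ with $\psi$ in $\Gamma(S_{j-1})$ and apply $\gamma$. By \eqref{eqn:rel}, we get $-2\delta\phi=-(n+2j-2)\psi$.
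\end{proof}

From now on, $(M,g)$ has constant sectional curvature $K=c$, and we put
\[
\kappa_s:=\left(s(n+s-2)-\frac{n(n-1)}{8}\right)c .
\]
The curvature enters only through the twisted Lichnerowicz formula. We include the usual computation, which completes a square as in \cite{P}.

\begin{proposition}[Lichnerowicz formula]\label{prop:L}
On $\Gamma(S_0\otimes\Sym_0^j)$, we have $D^2=\Delta-\kappa_j$.
\end{proposition}
\begin{proof}
The Clifford relation gives $D^2=\nabla^{\ast}\nabla+\sum_{a<b}e_ae_bR(e_a,e_b)$, and our assumption means $R(e_a,e_b)=-cL_{ab}$. Here $L_{ab}$ is the sum of the commuting operators $\sigma_{ab}=\frac12e_ae_b$ and $\ell_{ab}=u_b\partial_a-u_a\partial_b$. Hence
\[
D^2-\Delta=c\sum_{a<b}(L_{ab}-2\sigma_{ab})L_{ab}=c\sum_{a<b}(\ell_{ab}^2-\sigma_{ab}^2).
\]
Now $\sigma_{ab}^2=-1/4$, and the spherical Laplacian $\sum_{a<b}\ell_{ab}^2$ acts on harmonic polynomials of degree $j$ by $-j(n+j-2)$.
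\end{proof}

\begin{rem}\label{rem:model}
The model of $S_j$ also follows from \eqref{eqn:rel}. Let $M_j$ be the bundle of monogenic polynomials of degree $j$. Since $\gamma^2=-\sum_a\partial_a^2$, the map $\gamma$ sends $S_0\otimes\Sym_0^j$ to $M_{j-1}$, with kernel $M_j$ and right inverse $-u/(n+2j-2)$. So $S_0\otimes\Sym_0^j=M_j\oplus uM_{j-1}$, and $M_j\cong S_j$ by induction. The sum is orthogonal because the two fibers have no irreducible component in common.
\end{rem}

\section{Factorization formula on spaces of constant curvature}\label{sec:3}

We treat all the spins at once. The operators $\Delta$ and $\delta$ act on $\bigoplus_{j\ge0}\Gamma(S_j)$, and we define a third operator $Q$ on this space by
\[
Q\phi:=(n+2j-2)D_j\phi=(n+2j-2)D\phi-2u\,\delta\phi\qquad(\phi\in\Gamma(S_j)).
\]

\begin{proposition}\label{prop:comm}
The operators $Q$, $\Delta$ and $\delta$ on $\bigoplus_{j\ge0}\Gamma(S_j)$ commute with each other.
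\end{proposition}
\begin{proof}
On the bundles $S_0\otimes\Sym_0^j$, the Laplacian commutes with $D$ by Proposition \ref{prop:L}, and with $\gamma$ and $\Pi_j$ by equivariance. So it commutes with $\delta=-\frac12(\gamma D+D\gamma)$ and with $Q$.

Let $\phi$ be in $\Gamma(S_j)$. Both $\phi$ and $D^2\phi=(\Delta-\kappa_j)\phi$ are annihilated by $\gamma$, so the first relation in \eqref{eqn:rel} gives
\[
-2(\delta D-D\delta)\phi=(\gamma D^2-D^2\gamma)\phi=0 .
\]
Then the second relation gives
\[
\delta Q\phi=(n+2j-2)D\delta\phi-2(D+u\delta)\delta\phi=\bigl((n+2j-4)D-2u\delta\bigr)\delta\phi=Q\delta\phi. \qedhere
\]
\end{proof}

We can now prove the main theorem.

\begin{theorem}[Factorization formula, {\cite[Theorem 5]{HT}}]\label{thm:fact}
Suppose that the Riemannian spin manifold $(M,g)$ of dimension $n\ge3$ has constant sectional curvature $c$. For $j\ge0$, the operators
\[
B(s;j):=D_j^2-\frac{(n+2s-2)^2}{(n+2j-2)^2}\left(\Delta_j-\left(s(n+s-2)-\frac{n(n-1)}{8}\right)c\right)
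\]
on $\Gamma(S_j)$ commute with each other and satisfy
\[
\prod_{s=0}^jB(s;j)=0 .
\]
\end{theorem}
\begin{proof}
Put $P_s:=Q^2-(n+2s-2)^2(\Delta-\kappa_s)$. The restriction of $P_s$ to $\Gamma(S_j)$ is $(n+2j-2)^2B(s;j)$. By Proposition \ref{prop:comm}, the operators $P_s$ commute with each other and with $\delta$.

If $\psi$ in $\Gamma(S_j)$ is divergence-free, then $D_j\psi=D\psi$ by Lemma \ref{lem:Dj}, and so $D_j^2\psi=\Pi_jD^2\psi=(\Delta-\kappa_j)\psi$. In other words,
\begin{equation}
\psi\in\Gamma(S_j),\quad\delta\psi=0\quad\Longrightarrow\quad P_j\psi=0. \label{eqn:diag}
\end{equation}

We show by induction on $j$ that $P_j\cdots P_0$ vanishes on $\Gamma(S_j)$. For $\phi$ in $\Gamma(S_j)$, we have
\[
\delta(P_{j-1}\cdots P_0\phi)=P_{j-1}\cdots P_0(\delta\phi)=0 .
\]
Indeed, for $j=0$ the product is empty and $\delta\phi=0$, while for $j\ge1$ the induction hypothesis applies to $\delta\phi\in\Gamma(S_{j-1})$. Now \eqref{eqn:diag} gives $P_jP_{j-1}\cdots P_0\phi=0$.
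\end{proof}

The proof also tells which factor annihilates a given eigenspinor. The next corollary is a version of an eigenvalue relation in \cite[Section 2]{HT} that needs no compactness.

\begin{corollary}
Let $\phi\neq0$ in $\Gamma(S_j)$ satisfy $\Delta_j\phi=\mu\phi$ and $D_j^2\phi=\lambda^2\phi$, and let $s$ be the smallest integer in $\{0,\dots,j\}$ with $\delta^{j-s}\phi\neq0$. Then
\[
\lambda^2=\frac{(n+2s-2)^2}{(n+2j-2)^2}(\mu-\kappa_s).
\]
\end{corollary}
\begin{proof}
The section $\delta^{j-s}\phi$ of $S_s$ is nonzero and divergence-free, and it has the same eigenvalues as $\phi$ for $Q^2$ and $\Delta$. By \eqref{eqn:diag}, it is annihilated by $P_s$.
\end{proof}

We close with two remarks on earlier formulas.

\begin{rem}
When we expand the product in Theorem \ref{thm:fact}, the only term without $D_j^2$ is a nonzero multiple of $\prod_{s=0}^j(\Delta_j-\kappa_s)$. Thus $D_j^2$ divides this operator. For $c=0$, we recover the factorization of $\Delta^{j+1}$ in \cite{BSSL1} and \cite{BSSL2}.
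\end{rem}

\begin{rem}
For a fixed $j$, we have used Proposition \ref{prop:L} only in degrees $0,\dots,j$. In degrees $0$ and $1$, it holds on every Einstein spin manifold with $c=\Scal/(n(n-1))$, see \cite{HS}. So the same argument gives the factorization formula of \cite{HS} for the Rarita-Schwinger operator $D_1$.
\end{rem}

\end{document}
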